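\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ts}{\theta^\star}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sample complexity of logistic regression with normal design,\\
up to a bounded number of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider estimating a unit vector in $\R^d$ to expected $\ell_2$ error $\epsilon$ in the logistic model with standard normal covariates and inverse temperature $\beta$. We prove that the sample complexity is $(d+O(1))N(\beta,\epsilon)$, where $N$ is an explicit function and the $O(1)$ term is bounded by an absolute constant. No relation among $d$, $\beta$ and $\epsilon$ is assumed. This gives the exact leading constant at high, moderate and low temperatures, and throughout the transitions between them. The order of the remainder is optimal, and the upper bound is attained in polynomial time.
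\end{abstract}

\section{Introduction}

We ask how many observations are needed to estimate the parameter of a logistic regression model with normal design, as a function of the dimension $d\ge2$, the inverse temperature $\beta\in(0,\infty]$ and the target error $\epsilon\in(0,1)$.

Let $p(t)=1/(1+e^{-\beta t})$, read as $\one\{t>0\}$ when $\beta=\infty$. We observe $n$ independent pairs $(x_i,y_i)\in\R^d\times\{-1,1\}$, with $x_i\sim\mathrm N(0,I_d)$ and $\Pr(y_i=1\mid x_i)=p(x_i\cdot\ts)$. The vector $\ts\in S^{d-1}$ is unknown. An estimator takes values in $S^{d-1}$, and may use $\beta$ and independent randomness. The \emph{sample complexity} $n^\star(d,\beta,\epsilon)$ is the least $n$ for which some estimator satisfies $\E\nm{\hat\theta-\ts}\le\epsilon$ for every $\ts$.

Hsu and Mazumdar \cite{HM} proved that, up to logarithmic factors, the sample complexity has order $d/h(\epsilon)$, where
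\[
h(r)=\min\{\beta^2r^2,\ \beta r^2,\ r\}.
\]
The three terms correspond to high, moderate and low temperatures. To state our result, let $\xi\sim\mathrm N(0,1)$, and for $q\in(0,1)$ define
\[
\Psi_q(\omega)=\E\,p(\omega+\sqrt{1-q}\,\xi),\qquad
J(q)=\E_{\omega\sim\mathrm N(0,q)}\frac{\Psi_q'(\omega)^2}{\Psi_q(\omega)(1-\Psi_q(\omega))},\qquad
K(q)=(1-q)J(q).
\]
For $0<\epsilon<\sqrt2$, put
\[
N(\beta,\epsilon)=\frac q{K(q)}\quad\text{at}\quad q=(1-\epsilon^2/2)^2 .
\]
We show that there are absolute constants $c,C>0$ such that, for all $d\ge2$, $\beta\in(0,\infty]$ and $\epsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\boxed{\ \max\{d-C,\,cd\}\,N(\beta,\epsilon)\ \le\ n^\star(d,\beta,\epsilon)\ \le\ (d+C)\,N(\beta,\epsilon).\ }
\end{equation}

The function $N$ is always of order $1/h(\epsilon)$. Its limiting forms are
\[
N(\beta,\epsilon)\sim
\begin{cases}
\dfrac{4(1-\epsilon^2/2)^2}{\beta^2\epsilon^2(1-\epsilon^2/4)}&\text{if }\beta\to0,\\[3mm]
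\dfrac{\sqrt{2\pi}}{\beta\epsilon^2}&\text{if }\beta\to\infty\text{ and }\beta\epsilon\to0,\\[3mm]
\dfrac{\sqrt{2\pi}}{I_\tau\,\epsilon}&\text{if }\epsilon\to0\text{ and }\beta\epsilon\to\tau\in(0,\infty].
\end{cases}
\]
Here $I_\tau=\int_\R (G')^2/(G(1-G))$, where $G$ is the distribution function of $\xi+\zeta/\tau$ and $\zeta$ is an independent standard logistic variable. Numerically, $\sqrt{2\pi}/I_\infty\approx1.39$.

The remainder $O(1)$ in \eqref{eq:main} cannot be replaced by $o(1)$. For fixed $d$ and finite $\beta$, the limit $J(1^-)$ is the Fisher information in each tangent direction. Classical asymptotic theory \cite{IH} therefore gives $n^\star/N\to(\E\nm{\mathrm N(0,I_{d-1})})^2\le d-1$ as $\epsilon\to0$.

\subsection{Motivation}

The characterization in \cite{HM} has been sharpened in several ways. For $\beta\gtrsim1$ and $n\gtrsim\beta d$, Chardon, Lerasle and Mourtada \cite{CLM} showed that the maximum likelihood estimator (MLE) attains the optimal error up to a constant factor. In the same range, Chen and Mazumdar \cite{CM} found the minimax rate when $\beta$ must also be estimated. Matsumoto and Mazumdar \cite{MM} gave an efficient algorithm that is optimal up to logarithmic factors. For $\beta=\infty$, the order $d/\epsilon$ is due to Long \cite{Long}. These results leave the leading constant undetermined.

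Exact constants are known in the proportional limit. The equation $q/K(q)=n/d$ is the replica-symmetric equation of statistical physics. Its noiseless case underlies the learning curve $0.44\,d/n$ of Opper and Haussler \cite{OH}. Barbier, Krzakala, Macris, Miolane and Zdeborov\'a \cite{BKMMZ} proved such formulas for generalized linear models with product priors, as $d\to\infty$ with the link and $n/d$ fixed. Their work is the closest to ours, and the formula for $N$ comes from this literature.

That limit keeps $\beta$ and $\epsilon$ fixed, whereas the three temperature regimes concern their joint scaling. Our contribution is that the formula holds at finite $d$, with relative error $O(1/d)$, uniformly over both parameters. For example, $\epsilon$ may be exponentially small in $d$, with $\beta=1/\epsilon$. To our knowledge, the $O(1/d)$ error is new even for fixed $\beta$ and $\epsilon$.

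\subsection{Techniques}

\paragraph{Lower bounds.}
By rotation invariance, it suffices to study the uniform prior. We compute the mean and bound the variance of the \emph{overlap}, the inner product of two posterior draws. Integration by parts on the sphere reduces both tasks to the effect of one new observation. We expand this effect to second order, following the cavity method of Talagrand \cite{Tal}. Every error must be small relative to $h(\epsilon)$, which can be arbitrarily small compared with any function of $d$.

The expansion needs an initial concentration bound. We obtain one by showing that a slightly larger sample turns a small success probability into a large one. This step uses reverse hypercontractivity \cite{MOS}, whose use for strong converses is due to Liu, van Handel and Verd\'u \cite{LHV}.

\paragraph{Upper bounds.}
The same overlap estimate gives the risk of the normalized posterior mean. The posterior lives on a nonconvex set, but its extension to the unit ball is log-concave. With high probability the extension gives inverse-polynomial mass to a very thin boundary shell, so rejection sampling is efficient.

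\subsection{Other related works}

El Alaoui, Krzakala and Jordan \cite{EKJ} used the cavity method to obtain optimal overlap fluctuations in the spiked Wigner model. S\'aenz and Sur \cite{SS} studied posterior marginals of generalized linear models by leave-one-out arguments in the proportional limit. Our preliminary bounds use the ReLU loss as in \cite{HM}, whose analysis builds on Kuchelmeister and van de Geer \cite{KG}.

\subsection{Notations}

The letters $c,C$ and the symbols $\lesssim,\asymp,O(\cdot)$ refer to constants independent of $d,n,\beta,\epsilon$. The vectors $u_i=y_ix_i$ are sufficient statistics. Their law $P_{\ts}$ has density $2p(u\cdot\ts)$ with respect to $\mathrm N(0,I_d)$. A label differs from the noiseless label with probability at most $1/\beta$.

Call $n$ \emph{admissible} if $nh(1)\ge c_0d$, where $c_0$ is a small absolute constant. The lemmas hold for every choice of $c_0$, with constants depending on it. Let $r_n$ be the largest $r\le1$ with $nh(r)\le d$. Since $th(r)\le h(tr)\le t^2h(r)$ for $t\ge1$, admissible $n$ satisfy
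\[
nh(r_n)\asymp d,\qquad r_n\gtrsim d/n,\qquad r_{n'}\asymp r_n\ \text{ if }n'\asymp n.
\]

Rotating the data uniformly at random, and undoing the rotation on the output, makes the error distribution of any estimator independent of $\ts$. We may therefore regard $\ts$ as either fixed or uniform. Under the uniform prior, $\av\cdot$ denotes posterior expectation, $m$ and $\Sigma$ are the posterior mean and covariance, and $\bar m=m/\nm m$ (any unit vector if $m=0$). The \emph{replicas} $\theta^1,\theta^2,\dots$ are independent posterior draws, and $\E$ also averages over them. Each has the same joint law with the data as $\ts$. Put
\[
Q_{ab}=\theta^a\cdot\theta^b,\qquad q_n=\E Q_{12}=\E\nm m^2,\qquad
\delta_a=(\theta^a-m)\cdot m,\qquad \delta_{ab}=(\theta^a-m)\cdot(\theta^b-m).
\]
The sequence $q_n$ is nondecreasing. The variables $\delta_a$ and $\delta_{ab}$ ($a<b$) are centered and mutually orthogonal under $\av\cdot$, and $Q_{ab}=\nm m^2+\delta_a+\delta_b+\delta_{ab}$. Hence
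\begin{equation}\label{eq:var}
\Var Q_{12}=\Var\nm m^2+2\E\delta_1^2+\E\delta_{12}^2,\qquad
\av{\delta_1^2}=m^\top\Sigma m,\qquad\av{\delta_{12}^2}=\tr\Sigma^2 .
\end{equation}

\section{Lower bounds on the sample complexity}

\begin{theorem}\label{thm:lower}
For all $d\ge2$, $\beta\in(0,\infty]$ and $\epsilon\in(0,1)$, we have $n^\star\ge\max\{d-C,cd\}N(\beta,\epsilon)$.
\end{theorem}

We use three lemmas. The first, proved in Appendix~\ref{app:integrals}, describes $K$ and $N$.

\begin{lemma}\label{lem:K}
The function $K$ is positive and nonincreasing. If $q\gtrsim1$, $r\le1$ and $1-q\asymp r^2$, then
\[
K(q)\asymp h(r),\qquad -K'(q)\asymp h(r)/r^2,\qquad |K''(q)|\lesssim h(r)/r^4.
\]
If also $\beta r\ge1$, replacing $\beta$ by $\infty$ multiplies $K(q)$ by $1+O(1/(\beta r))$. The function $N(\beta,\cdot)$ is decreasing. For $\epsilon$ bounded away from $\sqrt2$, it satisfies $N\asymp1/h(\epsilon)$ and $-\partial\log N/\partial\log\epsilon\asymp1$.
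\end{lemma}

The second, proved in Appendix~\ref{app:crude}, fixes the scale of the error. Let $M_n$ be the infimum of all $s$ such that some $n$-sample estimator has error at most $s$ with probability at least $1/2$. It is nonincreasing in $n$, and at most $\sqrt2$.

\begin{lemma}\label{lem:crude}
(i) If $s\le2$ and $jh(s)\ge c_0d$, some $j$-sample estimator satisfies $\Pr(\nm{\hat\theta-\ts}>ts)\le e^{-ctd}$ for all $t\ge C$.

(ii) For admissible $n$, we have $M_n\asymp r_n$, $q_n\gtrsim1$, $1-q_n\asymp r_n^2$, and $\E\nm{\theta^1-\bar m}^k\le C_kr_n^k$ for every $k\ge1$.
\end{lemma}

The third is the main estimate of the paper. It is proved in Section~\ref{sec:overlap}.

\begin{lemma}\label{lem:overlap}
For $d\ge C$, every $\beta\in(0,\infty]$ and every admissible $n$,
\[
\Var Q_{12}\lesssim\frac{r_n^4}d,\qquad \frac{q_n}{K(q_n)}=\frac nd\bigl(1+O(1/d)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
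First let $d$ be large and $n$ admissible. Put $r=r_n$, $\epsilon_n^2=2-2\sqrt{q_n}\asymp r^2$ and $A_0=2-2\nm m$. We use the elementary inequality
\begin{equation}\label{eq:sqrt}
\sqrt X\ge\sqrt A+\frac{X-A}{2\sqrt A}-\frac{(X-A)^2}{2A^{3/2}}\qquad(X\ge0,\ A>0).
\end{equation}
Lemma~\ref{lem:overlap}, Jensen's inequality, and \eqref{eq:sqrt} with $(X,A)=(\nm m^2,q_n)$ give
\begin{equation}\label{eq:A0}
0\le\E A_0-\epsilon_n^2\lesssim r^4/d,\qquad \E(A_0-\epsilon_n^2)^2\lesssim r^4/d,\qquad
N(\beta,\epsilon_n)=\tfrac nd(1+O(1/d)).
\end{equation}

Let $\mathcal E$ be the event that both $|\nm m^2-q_n|$ and $\nm\Sigma_{\rm op}$ are at most $cr^2$, for a small $c$. By \eqref{eq:var}, $\Pr(\mathcal E^c)\lesssim1/d$. For any unit vector $t$, the posterior mean of $X=\nm{\theta-t}^2$ is $A=A_0+\nm m\nm{t-\bar m}^2$. Its posterior variance is $4t^\top\Sigma t\le8\bar m^\top\Sigma\bar m+8\nm\Sigma_{\rm op}\nm{t-\bar m}^2$. On $\mathcal E$, \eqref{eq:sqrt} therefore gives
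\[
\av{\nm{\theta-t}}\ge\sqrt{A_0}+\nm{t-\bar m}^2\Bigl(\frac{\nm m}{2\sqrt A}-\frac{4\nm\Sigma_{\rm op}}{A^{3/2}}\Bigr)-\frac{4\bar m^\top\Sigma\bar m}{A_0^{3/2}}
\ge\sqrt{A_0}-\frac{Cm^\top\Sigma m}{r^3}.
\]
By \eqref{eq:sqrt} and \eqref{eq:A0}, $\E\sqrt{A_0}\ge\epsilon_n-Cr/d$. The event $\mathcal E^c$ contributes $O(r/d)$ to this expectation, because $\sqrt{A_0}\le2\epsilon_n+(A_0-\epsilon_n^2)^2/\epsilon_n^3$. Thus every estimator has expected error at least $\epsilon_n(1-C/d)$. By Lemma~\ref{lem:K} and \eqref{eq:A0}, error $\epsilon$ requires $n\ge(d-C)N(\beta,\epsilon)$. All $n\ge dN(\beta,\epsilon)/2$ are admissible, and smaller $n$ are excluded by monotonicity.

For bounded $d$ we must show $n^\star\gtrsim1/h(\epsilon)$. If $\epsilon\le c_1$ for a small constant $c_1$, take $n=\lfloor d/h(\epsilon/c_1)\rfloor$. Every estimator then has expected error at least $M_n/2\ge c\epsilon/c_1>\epsilon$. If $\epsilon>c_1$, use $\chi^2(P_\theta\,\|\,\mathrm N(0,I_d))\le\beta^2/4$. When $n\beta^2$ is small, the data are close in total variation to pure noise. Under pure noise the Bayes risk is $\frac12\E(\nm{\ts-t}+\nm{\ts+t})>1$. Hence $n^\star\gtrsim\max\{1,\beta^{-2}\}\asymp1/h(\epsilon)$.
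\end{proof}

\section{Upper bounds on the sample complexity}

\subsection{An efficient estimator for all temperatures}

Running time is measured in real arithmetic, with elementary functions and Gaussian random numbers available.

\begin{theorem}\label{thm:upper}
There is a randomized estimator, with running time polynomial in $n$ and $d$ uniformly in $\beta$, with the following property. For all $d\ge2$, $\beta\in(0,\infty]$ and $\epsilon\in(0,1)$, if $n\ge(d+C)N(\beta,\epsilon)$, then $\E\nm{\hat\theta-\ts}^2\le\epsilon^2$ for every $\ts$.
\end{theorem}

Since $N\gtrsim1$, rounding $n$ only changes $C$. So Theorems~\ref{thm:lower} and~\ref{thm:upper} prove \eqref{eq:main}, for the root mean squared error as well as the expected error. The estimator uses the following sampler.

\begin{lemma}[{Bubeck, Eldan and Lehec \cite[Theorem 1]{BEL}}]\label{lem:sampler}
Let $f$ be convex and $H$-Lipschitz on the unit ball, with $H^2$-Lipschitz gradient. The density proportional to $e^{-f}$ on the ball can be sampled to total variation error $s$ using $\mathrm{poly}(d,H,1/s)$ arithmetic operations and gradient evaluations.
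\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The least possible mean squared error is $\E A_0$, attained by $\bar m$. We show how to attain it up to an additive $O(n^{-2})$. Replacing $\beta$ by $\min\{\beta,n^3\}$ changes the law of the data by $O(n^{-2})$ in total variation, so for this purpose we may assume $\beta\le n^3$.

For every $t\in\R^d$, the function $\mathcal L(t)=\prod_i2p(u_i\cdot t)$ is a probability density in $(u_i)$ with respect to Gaussian measure. Let $\mathcal L_{\rm ball}$ and $\mathcal L_{\rm sph}$ be its averages over the unit ball and the unit sphere. The data have density $\mathcal L_{\rm sph}$, so $\E[\mathcal L_{\rm ball}/\mathcal L_{\rm sph}]=1$. With probability at least $1-2n^{-2}$,
\[
\mathcal L_{\rm ball}\le n^2\mathcal L_{\rm sph}\qquad\text{and}\qquad\sum_i\nm{u_i}\le n^3\sqrt d .
\]
On this event, Lemma~\ref{lem:sampler} applies to $-\log\mathcal L$ with $H=n^6\sqrt d$. In the shell $1-1/(n^2H)\le\nm t\le1$, we have $|\log\mathcal L(t)-\log\mathcal L(t/\nm t)|\le n^{-2}$. So the density proportional to $\mathcal L$ on the ball gives the shell mass at least $1/(3n^4H)$. Conditionally on the shell, the law of $t/\nm t$ is within $O(n^{-2})$ of the posterior. Rejection sampling with a fixed polynomial budget thus produces posterior draws with total variation error $O(n^{-2})$.

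Average $n^4$ such draws to obtain $\tilde m$, and output $\tilde m/\nm{\tilde m}$. Then $\E\nm{\tilde m-m}=O(n^{-2})$, and $m\cdot\tilde m/\nm{\tilde m}\ge\nm m-2\nm{\tilde m-m}$. After a random rotation, the mean squared error is $\E A_0+O(n^{-2})$ at every $\ts$.

We have $n^{-2}\lesssim r_n^2/d^2$. For large $d$, the mean squared error is therefore at most $\epsilon_n^2(1+C/d)$, and \eqref{eq:A0} and Lemma~\ref{lem:K} finish the proof. For bounded $d$ it is $O(r_n^2)$ by Lemma~\ref{lem:crude}. This is at most $\epsilon^2$ when the constant in the theorem is large enough.
\end{proof}

\subsection{Adaptivity}

When $\log n=o(d)$, the leading constant is also attainable without knowing $\beta$.

\begin{theorem}\label{thm:adapt}
There is a polynomial-time estimator, using neither $\beta$ nor $\epsilon$, whose mean squared error is at most $\epsilon^2$ for every $\ts$ whenever $\epsilon\in(0,1)$, $2\le n\le e^{cd}$ and
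$n\ge\bigl(1+C(\log n/d)^{1/4}\bigr)\,dN(\beta,\epsilon)$.
\end{theorem}

The \emph{ReLU risk} of $\theta$ on $j$ observations is $j^{-1}\sum_{i\le j}[-u_i\cdot\theta]_+$. The next lemma is a variant of estimates in \cite{HM}, and is proved in Appendix~\ref{app:integrals}.

\begin{lemma}\label{lem:compare}
Let $0<\gamma\le1$, and let $\theta,\theta'\in S^{d-1}$ satisfy $s:=\nm{\theta-\ts}\ge(1+\gamma)\nm{\theta'-\ts}$. On $j$ observations, the probability that the ReLU risk of $\theta$ is at most that of $\theta'$ is at most $\exp(-c\gamma^2jh(s))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Put $\gamma=C_1(\log n/d)^{1/4}$ with $C_1$ large, and choose $c$ so that $\gamma$ is small. Hold out $\lceil\gamma n\rceil$ observations. On the rest, run the estimator of Theorem~\ref{thm:upper} at each inverse temperature $i/n^3$, $1\le i\le n^6$. Return the candidate with the smallest held-out ReLU risk.

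One of these models is within $O(n^{-2})$ of the true law of the data in total variation. By Theorem~\ref{thm:upper} and Lemma~\ref{lem:K}, its candidate $\theta'$ has mean squared error at most $(1-3\gamma)^2\epsilon^2+O(n^{-2})$. By Lemma~\ref{lem:compare}, the returned candidate has error at most $\max\{(1+\gamma)\nm{\theta'-\ts},\sqrt\gamma\,\epsilon\}$, except with probability $n^6e^{-c'\gamma^4d}\le n^{-2}$. Its mean squared error is thus at most $(1-\gamma)\epsilon^2+O(n^{-2})$. Finally, $n^{-2}\lesssim\epsilon^2/d^2$.
\end{proof}

\section{Concentration of the posterior overlap}\label{sec:overlap}

This section proves Lemma~\ref{lem:overlap}. Throughout, $d$ is large and $\gamma=d^{-1/10}$.

\subsection{Amplifying the probability of success}

\begin{lemma}\label{lem:amplify}
Let $n$ be admissible and $\epsilon\gtrsim r_n$. Suppose an $n$-sample estimator has error at most $\epsilon$ with probability at least $e^{-1/\gamma}$. Then an estimator using $n+2\lceil\gamma n\rceil$ samples has error at most $(1+\gamma)\epsilon$ with probability at least $1-2e^{-1/\gamma}$.
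\end{lemma}

The proof replaces a few observations by simulated ones. The next lemma, proved in Appendix~\ref{app:integrals}, bounds the cost of doing so.

\begin{lemma}\label{lem:chi}
Let $\nm{\theta-\tilde\theta}\le s\le2$. Let $\tilde P$ be the law of one observation with parameter $\tilde\theta$ and inverse temperature $\min\{\beta,1/s\}$. Then $\chi^2(P_\theta\,\|\,\tilde P)\lesssim h(s)$.
\end{lemma}

\begin{lemma}[Mossel, Oleszkiewicz and Sen \cite{MOS}]\label{lem:MOS}
Let $0<\alpha<1$. On a product probability space, let $Tf$ be the expectation of $f$ after each coordinate is independently resampled with probability $2\alpha/(1+\alpha)$. For $0\le f\le1$, we have $\E(Tf)^{-\alpha}\le1/\E f^\alpha$.
\end{lemma}

This is their reverse hypercontractive inequality with exponents $\alpha$ and $-\alpha$. It passes from finite to general spaces by approximation; see also \cite[Theorem 2.3]{LHV}.

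\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Fix $\ts$ and put $j=\lceil\gamma n\rceil$. By Lemma~\ref{lem:crude}(i), $j$ observations give a pilot $\tilde\theta$ with error at most $s$, except with probability $e^{-cd}$, where $s\le2$ is deterministic and $h(s)\lesssim d/j$. (If $jh(2)<d$, take $s=2$ and any pilot.) Condition on a successful pilot, and take $\tilde P$ from Lemma~\ref{lem:chi}.

Let $f$ be the success probability of the given estimator, as a function of its $n$ observations. Lemma~\ref{lem:MOS} with $\alpha=d^{-1/2}$ and Markov's inequality give
\[
\Pr\bigl(Tf<e^{-2d^{3/5}}\bigr)\le e^{-2/\gamma}/\E f\le e^{-1/\gamma}.
\]
Define $\tilde T$ like $T$, but draw the replacements from $\tilde P$. By Cauchy--Schwarz,
\[
(Tf)^2\le\tilde Tf\cdot\bigl(1+2\alpha\chi^2(P_{\ts}\|\tilde P)\bigr)^n\le\tilde Tf\cdot e^{Cd^{3/5}}.
\]
So $\tilde Tf\ge e^{-Cd^{3/5}}$ with probability at least $1-e^{-1/\gamma}$.

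The resampling in $\tilde T$ does not require $\ts$. Perform it $\lceil de^{Cd^{3/5}}\rceil$ times independently, and run the given estimator each time. On the event just described, some output has error at most $\epsilon$, except with probability $e^{-d}$. Select the output with least ReLU risk on the last $j$ observations. By Lemma~\ref{lem:compare}, its error then exceeds $(1+\gamma)\epsilon$ with probability at most $\exp(Cd^{3/5}-c\gamma^3d)$. Since $\gamma^3d=d^{7/10}$, the lemma follows.
\end{proof}

\subsection{The effect of one observation}

Let $\beta<\infty$, and let $F$ be a smooth function of four replicas. Take the posterior given $n$ observations, and an independent $x\sim\mathrm N(0,I_d)$. Define
\begin{gather*}
z_a=x\cdot\theta^a,\qquad Z=\av{p(x\cdot\theta)},\qquad R_a=p(z_a)/Z,\\
X=p'(z_1)(z_2-Q_{12}z_1)(R_2R_3R_4-1),\qquad \mathcal K(F)=2\E[FX].
\end{gather*}
Writing $\E_{n+1}$ for expectation with $n+1$ observations, we have
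\begin{equation}\label{eq:stein}
(d-1)\E_{n+1}[Q_{12}F]-\E_{n+1}\bigl[(\theta^2-Q_{12}\theta^1)\cdot\nabla_{\theta^1}F\bigr]=(n+1)\mathcal K(F).
\end{equation}
To see this, integrate by parts in $\theta^1$ along the tangent field $\theta^2-Q_{12}\theta^1$, whose divergence is $-(d-1)Q_{12}$. The derivative of the likelihood gives $n+1$ terms with equal expectation. Given the first $n$ observations, the last has Gaussian density multiplied by $2Z$, and it reweights replica $a$ by $R_a$. Each term therefore equals $2\E[Fp'(z_1)(z_2-Q_{12}z_1)R_2R_3R_4]$. Subtracting $1$ from $R_2R_3R_4$ has no effect, because given the replicas $z_2-Q_{12}z_1$ is centered and independent of $z_1$.

The following expansion is proved in Appendix~\ref{app:cavity}. A quantity is \emph{negligible} if it is $O(d^{-A})$ for every fixed $A$.

\begin{lemma}\label{lem:cavity}
Let $n$ be admissible, $r=r_n$, $h=h(r)$, $q=\nm m^2$ and $V_n=r^{-4}\Var Q_{12}$. Assume $\beta r\le d^{11}$ and
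\begin{equation}\label{eq:hyp}
\Pr(|Q_{12}-q_n|>\eta r^2)\le\exp(-d^{1/11})\quad\text{for some }\eta\in[d^{-1},d^{-1/100}].
\end{equation}
Let $\mathcal G$ be the event $|q-q_n|\le2\eta r^2$. Call a tuple of replicas \emph{good} if $\mathcal G$ holds and all its $|\delta_a|$ and $|\delta_{ab}|$ are at most $8\eta r^2$. Suppose $|F|\lesssim1+r^{-2}\sum_{a\le4}\nm{\theta^a-\bar m}^2$, and $|F|\le f\lesssim1$ on good tuples. Then $\Pr(\mathcal G^c)$ is negligible, and
\[
\mathcal K(F)=\E\bigl[\one_{\mathcal G}F\,(K(q)+\Lambda)\bigr]+O\bigl(h(fV_n+d^{-2})\bigr),\qquad
\Lambda=\sum_{a\le4}k_a\delta_a+\sum_{a<b\le4}k_{ab}\delta_{ab}.
\]
The coefficients depend only on $q$ and $\beta$. On $\mathcal G$ they are $O(h/r^2)$, and
\begin{equation}\label{eq:coef}
k_3=k_4,\qquad k_2\le K'(q),\qquad k_{12}-k_{13}-k_{24}+k_{34}=K'(q).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
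Put $r=r_n$ and $h=h(r)$. Until Step 5, assume $\beta r\le d^{10}$. The temperature condition of Lemma~\ref{lem:cavity} then holds at all sample sizes comparable to $n$, and Steps 1 and 2 apply to any of them.

\emph{Step 1: the fixed-point equation.}
Suppose \eqref{eq:hyp} holds at both $j=n-1$ and $j=n$. Take $F=1$ in \eqref{eq:stein}. Since $\av\Lambda=0$, expanding $K$ around $q_j$ with Lemma~\ref{lem:K} gives
\[
(d-1)q_{j+1}=(j+1)K(q_j)\bigl(1+O(V_j+d^{-2})\bigr).
\]
Use $K(q_{n-1})\ge K(q_n)$ when $j=n-1$, and $q_{n+1}\ge q_n$ when $j=n$. As $n\gtrsim d$, we obtain
\begin{equation}\label{eq:fixed}
\frac{q_n}{K(q_n)}=\frac nd\bigl(1+O(V_{n-1}+V_n+1/d)\bigr).
\end{equation}

\emph{Step 2: concentration where $M_n$ varies slowly.}
Let $n^\pm=n\pm\lceil3\gamma n\rceil$ and $\eta\in\{\gamma^{1/3},\gamma^{1/7}\}$. Call $n$ \emph{$\eta$-regular} if $M_{n^-}\le(1+\eta^2)M_{n^+}$. Suppose this holds, and consider $j\in\{n-1,n\}$ observations. Lemma~\ref{lem:amplify} has two consequences.
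\begin{itemize}
\item Some estimator $t$ has squared error at most $M_n^2+C\eta^2r^2$ with probability at least $1-2e^{-1/\gamma}$. It is obtained by amplifying an estimator with $n^-$ samples.
\item Every estimator has squared error at least $M_n^2-C\eta^2r^2$ with probability at least $1-e^{-1/\gamma}$. Otherwise amplification would contradict the definition of $M_{n^+}$.
\end{itemize}
Let $\pi_a$ be the component of $\theta^a$ orthogonal to $t$, and let $t_\pm$ be the normalization of $t\pm\eta\pi_2$. Both $t_+$ and $t_-$ are randomized estimators of $\theta^1$. Since $\nm{t\pm\eta\pi_2}\le1+\eta^2\nm{\pi_2}^2/2$,
\[
\nm{\theta^1-t_\pm}^2\le\nm{\theta^1-t}^2\mp2\eta\,\pi_1\cdot\pi_2+\eta^2\nm{\pi_2}^2.
\]
Hence, except with probability $Ce^{-1/\gamma}$, we have $|\pi_1\cdot\pi_2|\lesssim\eta r^2$ and $\theta^a\cdot t=1-M_n^2/2+O(\eta^2r^2)$ for $a=1,2$. On this event $Q_{12}=(1-M_n^2/2)^2+O(\eta r^2)$. The moment bounds of Lemma~\ref{lem:crude} control the complement, so
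\begin{equation}\label{eq:qM}
q_j=(1-M_n^2/2)^2+O(\eta r^2),\qquad V_j\lesssim\eta^2\qquad(j=n-1,n).
\end{equation}
Moreover, \eqref{eq:hyp} holds at both sizes, with $C\eta$ in place of $\eta$. By \eqref{eq:fixed} and Lemma~\ref{lem:K},
\begin{equation}\label{eq:weak}
N(\beta,M_n)=\tfrac nd(1+O(\eta)).
\end{equation}

\emph{Step 3: every sample size is regular.}
Take $\eta=\gamma^{1/3}$. By Lemma~\ref{lem:crude}, $\log M_j$ decreases by $O(1)$ over $n/4\le j\le4n$. So among any $C\eta^{-2}$ disjoint intervals $[j^-,j^+]$ in this range, one has an $\eta$-regular center. Each $j\in[n/2,2n]$ therefore has $\eta$-regular sizes on both sides, within distance $O(\gamma n/\eta^2)=O(\eta n)$. By monotonicity, \eqref{eq:weak} holds at all these $j$.

Lemma~\ref{lem:K} now gives $M_{j^-}/M_{j^+}=1+O(\gamma^{1/3})$ for $j=n,n+1$. Both sizes are thus $\gamma^{1/7}$-regular. From now on put $\eta=C\gamma^{1/7}$. By Step 2, \eqref{eq:hyp} holds at $n-1$ and $n$, and $q_{n+1}-q_{n-1}\lesssim\eta r^2$.

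\emph{Step 4: the variance.}
We use two test functions, each $O(\eta)$ on good tuples. By Lemma~\ref{lem:crude}, removing $\one_{\mathcal G}$ from the normalized moments below causes negligible errors. First take
\[
r^2F=(\theta^1-\theta^4)\cdot(\theta^2-\theta^3)=\delta_{12}-\delta_{13}-\delta_{24}+\delta_{34}.
\]
Then $\E_{n+1}[Q_{12}F]=r^{-2}\E_{n+1}\delta_{12}^2\ge0$, and the gradient term in \eqref{eq:stein} is $O(1)$. Thus $\mathcal K(F)\ge-C/n\ge-Ch/d$. On the other hand, $\av F=0$, and \eqref{eq:coef} gives $\av{F\Lambda}=r^{-2}K'(q)\av{\delta_{12}^2}$. Lemmas~\ref{lem:cavity} and~\ref{lem:K} imply
\begin{equation}\label{eq:replicon}
r^{-4}\E\delta_{12}^2\lesssim1/d+\eta V_n .
\end{equation}
Next take
\[
r^2F=2Q_{23}-Q_{34}-q_{n+1}=(q-q_{n+1})+2\delta_2+\delta_3-\delta_4+2\delta_{23}-\delta_{34}.
\]
The gradient term vanishes, and $r^2\E_{n+1}[Q_{12}F]=\Var_{n+1}\nm m^2+2\E_{n+1}\delta_1^2$. Thus $\mathcal K(F)\ge0$. On $\mathcal G$,
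\begin{align*}
r^2\av{F(K(q)+\Lambda)}&=(q-q_{n+1})K(q)+2k_2\av{\delta_1^2}+(2k_{23}-k_{34})\av{\delta_{12}^2}\\
&\le(q-q_{n+1})K(q_{n+1})-\frac{ch}{r^2}\bigl((q-q_{n+1})^2+\av{\delta_1^2}\bigr)+\frac{Ch}{r^2}\av{\delta_{12}^2}.
\end{align*}
Since $\E q=q_n\le q_{n+1}$, Lemma~\ref{lem:cavity} and \eqref{eq:replicon} give $r^{-4}(\Var q+\E\delta_1^2)\lesssim1/d+\eta V_n$. By \eqref{eq:var}, $V_n\lesssim1/d+\eta V_n$, so $V_n\lesssim1/d$. The same argument applies at $n-1$. Now \eqref{eq:fixed} proves the lemma when $\beta r\le d^{10}$.

\emph{Step 5: lower temperatures.}
If $\beta r>d^{10}$, put $\beta'=d^{10}/r$. This leaves $r_n$ and admissibility unchanged. The joint law of $\ts$ and the data changes by at most $2n/\beta'=O(d^{-9})$ in total variation. The expected total variation distance between the two posteriors is at most twice this, so the law of $(\theta^1,\theta^2)$ also changes by $O(d^{-9})$. Under both laws, $(1-Q_{12})/r^2$ has bounded fourth moment. Its first two moments therefore change by $O(d^{-4})$. By Lemma~\ref{lem:K}, $K$ changes by a factor $1+O(d^{-10})$. The result for $\beta'$ thus implies the result for $\beta$.
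\end{proof}

\section{Discussion}

The ratio $n^\star/N$ differs from $d$ by a bounded amount at every temperature and accuracy. We have not identified that bounded term, nor optimized the constants or the degree of the running time. When $\beta$ is unknown, Theorem~\ref{thm:adapt} has a larger remainder and gives the leading constant only for $\log n=o(d)$. We do not know whether $(d+O(1))N$ observations always suffice in that setting.

\appendix

\section{Bounds on Gaussian integrals}\label{app:integrals}

For $q\in(0,1)$ and $r\in(0,1]$, write
\[
v=1-q,\qquad\Psi=\Psi_q,\qquad\rho=\min\{\Psi,1-\Psi\},\qquad B=\min\{\beta,1/r\},\qquad w=\min\{1,1/B\}.
\]
Then $Br\le1$ and $h(r)=wB^2r^2$.

\begin{lemma}\label{lem:gauss}
Let $v\asymp r^2$ and $z=\omega+\sqrt v\,\xi$, with $\omega\in\R$ fixed. For fixed $\lambda\in(0,1/8)$ and $j\ge1$,
\begin{gather}
\Psi\ge e^{-C(1+B^2\omega^2)},\qquad\rho\lesssim e^{-B|\omega|},\qquad|\Psi^{(j)}|\lesssim Br^{1-j}\rho^{1-4\lambda}.\label{eq:psi}
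\end{gather}
If $\beta<\infty$, then also
\begin{gather}
\E[p'(z)e^{\lambda\xi^2}]\lesssim B\rho^{1-4\lambda},\qquad
\E\bigl[|p(z)/\Psi-1|\,e^{\lambda\xi^2}\bigr]\lesssim Br\,\Psi^{-4\lambda}.\label{eq:weighted}
\end{gather}
\end{lemma}

\begin{proof}
If $B=\beta$, then $\Psi\ge p(\omega)/2$. If $B=1/r$, then $\Psi\ge\frac12\Pr(\xi>|\omega|/\sqrt v)$. This proves the first bound. The second follows from $p(z)\le e^{Bz}$ and $1-p(z)\le e^{-Bz}$.

H\"older's inequality gives $\E[p(z)(1+|\xi|)e^{\lambda\xi^2}]\lesssim\Psi^{1-4\lambda}$, and the same holds with $1-p$ and $1-\Psi$. If $B=\beta$, the first part of \eqref{eq:weighted} follows from $p'=\beta p(1-p)$. The second follows from $|\log(p(z)/\Psi)|\lesssim\beta r(1+|\xi|)$, which holds because $\log p$ is $\beta$-Lipschitz. If $B=1/r$, the second part is immediate. The first follows from
\[
\E[p'(z)e^{\lambda\xi^2}]=(1-2\lambda)v^{-1/2}\,\E[\xi p(z)e^{\lambda\xi^2}],
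\]
in which $p$ may be replaced by $p-1$.

Finally, $\Psi^{(j)}=v^{(1-j)/2}\E[p'(z)H_{j-1}(\xi)]$, where $H_{j-1}$ is a Hermite polynomial. This gives the last part of \eqref{eq:psi}, and the case $\beta=\infty$ follows by taking limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $\omega\sim\mathrm N(0,q)$, $\ell=\Psi'/\Psi$ and $\kappa=-\ell'$. The function $\Psi$ is the distribution function of $\sqrt v\,\xi+\zeta/\beta$, whose density is even and log-concave. So $\kappa\ge0$, and $\Psi''$ is odd and nonpositive on $[0,\infty)$. By symmetry, $J=2\E[\Psi\ell^2]=2\E[\Psi\kappa]$.

Differentiation in $q$ acts under $\E$ as $D=\partial_q+\frac12\partial_\omega^2$. Since $D\Psi=0$, we have $D(\Psi\ell^2)=\Psi\kappa^2$. Therefore
\begin{equation}\label{eq:Kprime}
J'=2\E[\Psi\kappa^2],\qquad -K'=J-vJ'=2\E[\Psi\kappa(1-v\kappa)].
\end{equation}
The number $1-v\kappa$ is the variance of $\xi$ after reweighting by $p(\omega+\sqrt v\,\xi)/\Psi$. Thus $K'\le0$.

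For $\omega\ge0$ the reweighted density is at most $1$, so its variance is at least $1/12$. Also $\Psi\kappa\ge(\Psi')^2$ there. For $q\gtrsim1$ and $v\asymp r^2$, this gives
\[
J\ge-K'\gtrsim\int_0^w(\Psi')^2\ge\frac{(\Psi(w)-1/2)^2}w\gtrsim B^2w=\frac{h(r)}{r^2}.
\]
The last inequality uses concavity of $\Psi$ on $[0,\infty)$, and the bound $\Psi(C/B)\ge3/4$ from \eqref{eq:psi}.

For $i=0,1,2$, $D^i(\Psi\ell^2)$ is a fixed linear combination of products $\Psi^{1-k}\Psi^{(j_1)}\cdots\Psi^{(j_k)}$, with $k\ge2$, $j_l\ge1$ and $\sum j_l=2i+2$. By \eqref{eq:psi} with small $\lambda$, each product is $O(B^2r^{-2i}\rho^{1/2})$. Since $\E\rho^{1/2}\lesssim w$, we get $|J^{(i)}|\lesssim h(r)r^{-2-2i}$. This proves the bounds on $K,K',K''$, and the claims about $N$ follow by the chain rule.

For the dependence on $\beta\ge1/r$, put $t=1/(\beta\sqrt v)$ and $G(y)=\Psi(\sqrt v\,y)=\Pr(\xi\le y+t\zeta)$. The standard normal density $\varphi$ satisfies $\varphi+|\varphi'|\lesssim\varphi^{1-\lambda}$. H\"older's inequality then gives $|\partial_tG|+|\partial_tG'|\lesssim(G')^{1-\lambda}$. By \eqref{eq:psi}, $|\partial_t((G')^2/G)|\lesssim\rho^{1/2}$. Hence $|\partial_tK|\lesssim w=h(r)$, and we integrate from $t=0$.
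\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We have $\E u=\mu\ts$, where $\mu=2\E[\xi p(\xi)]\asymp\min\{\beta,1\}$. Put $Y_\theta=[-u\cdot\theta]_+-[-u\cdot\ts]_+$. The law of $|u\cdot\theta|$ does not depend on $\theta$, so $\E Y_\theta=\mu s^2/4$. Thus $\E(Y_\theta-Y_{\theta'})\gtrsim\gamma\mu s^2$.

Let $z=u\cdot\ts$. Then $u\cdot\theta=(1-s^2/2)z+s'\xi$, with $0\le s'\le s$ and $\xi$ independent of $z$. Hence $|Y_\theta|\le s(|z|+|\xi|)$. If $s\le1$, then $Y_\theta=0$ unless $z\le2s|\xi|$. The variable $|z|$ is half-normal, and $z$ has density at most $\min\{1,e^{\beta z}\}$. It follows that
\[
\E|Y_\theta|^k\le k!\,(Cs)^k\min\{1,s+1/\beta\}\qquad(k\ge2).
\]
The same bound holds for $Y_{\theta'}$. Bernstein's inequality gives the exponent
\[
cj\min\Bigl\{\frac{\gamma^2\mu^2s^2}{\min\{1,s+1/\beta\}},\ \gamma\mu s\Bigr\}\gtrsim\gamma^2jh(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
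Here let $B=\min\{\beta,1/s\}$, $\tilde p(t)=1/(1+e^{-Bt})$, $z=x\cdot\theta$ and $\tilde z=x\cdot\tilde\theta$. Then
\[
|p(z)-\tilde p(\tilde z)|\le Bs\exp(-B|\tilde z|+2|z-\tilde z|/s).
\]
For $B=\beta$ this follows from the mean value theorem. For $B=1/s$, both probabilities lie within $\exp(-B|\tilde z|+B|z-\tilde z|)$ of the endpoint $\one\{\tilde z>0\}$. Also $|z-\tilde z|\le s(|\tilde z|+|\xi|)$, with $\xi$ independent of $\tilde z$. Therefore
\[
\chi^2=2\E\frac{(p(z)-\tilde p(\tilde z))^2}{\tilde p(\tilde z)}\lesssim B^2s^2\,\E e^{(4-B)|\tilde z|}\lesssim B^2s^2\min\{1,1/B\}\lesssim h(s).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:crude}}\label{app:crude}

\begin{proof}
(i) Minimize the ReLU risk over a maximal $s$-separated subset of the sphere. One of its points is within $s$ of $\ts$. At most $(6\cdot2^it)^d$ of its points are at distance between $2^its$ and $2^{i+1}ts$ from $\ts$. By Lemma~\ref{lem:compare} with $\gamma=1$, the failure probability is at most $\sum_{i\ge0}(6\cdot2^it)^de^{-c2^itd}$. This is at most $e^{-c'td}$ for $t\ge C$.

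(ii) Put $r=r_n$. Part (i) gives $M_n\lesssim r$. Applying it to both replicas gives $\E\nm{\theta^1-\theta^2}^k\le C_kr^k$. The moment bound follows from Jensen's inequality and $\nm{\theta^1-\bar m}\le2\nm{\theta^1-m}$.

For small $t$, a cap of radius $r$ contains at least $(6t)^{-(d-1)}$ points at mutual distance at least $3tr$. To find them, lift a packing of the $(d-1)$-dimensional ball of radius $r/2$ to the sphere. Take $\tilde P$ from Lemma~\ref{lem:chi} at the center of the cap, with $s=r$. For any estimator, one packing point $\theta$ has $\tilde P^n(\nm{\hat\theta-\theta}\le tr)\le(6t)^{d-1}$. By Cauchy--Schwarz, this event has $P_\theta^n$-probability at most $((6t)^{d-1}e^{Cd})^{1/2}$. For a small constant $t$ this is less than $1/2$. Hence $M_n\gtrsim r$, and so $1-q_n=\E\nm{\theta^1-m}^2\asymp r^2$.

Finally, let $\bar u$ be the sample mean, and let $\mu\asymp\min\{\beta,1\}$ be as above. Then $\E[m\cdot\bar u]=\mu$ and $\E\nm{\bar u}^2\le\mu^2+d/n$. So $q_n\ge\mu^2/(\mu^2+d/n)\gtrsim1$.
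\end{proof}

\section{Proof of Lemma~\ref{lem:cavity}}\label{app:cavity}

\begin{proof}
We use the notation of Appendix~\ref{app:integrals} with $q=\nm m^2$. On $\mathcal G$ we have $q\gtrsim1$ and $v\asymp r^2$. Put
\begin{gather*}
g=x\cdot\bar m,\qquad\omega=\sqrt q\,g,\qquad\bar R_a=\frac{p(z_a)}{\Psi(\omega)},\qquad U=\frac Z{\Psi(\omega)}-1=\av{\bar R_a-1},\\
L=d^{1/30},\qquad\chi=\one\{Bg\ge-L\},\qquad W=(1+Bg_+)^{-2}.
\end{gather*}
The variable $g$ is standard normal, and independent of the data and the replicas. On $\mathcal G\cap\{\chi=1\}$, \eqref{eq:psi} gives $\Psi(\omega)\ge e^{-CL^2}$. Steps 1 and 2 give bounds for bad and good tuples. Steps 3 and 4 use them to replace $Z$ by $\Psi(\omega)$, and Step 5 computes the coefficients.

\emph{Step 1: bad tuples.}
By \eqref{eq:hyp} and Lemma~\ref{lem:crude}, $\E(|Q_{12}-q_n|-\eta r^2)_+\lesssim r^2\exp(-d^{1/11}/2)$. Both $\theta^1\cdot m$ and $q$ are conditional expectations of $Q_{12}$. By the inequalities of Jensen and Markov, they are within $2\eta r^2$ of $q_n$, except with probability $O(\exp(-cd^{1/11}))$. A tuple of fixed length is therefore bad with probability $O(\exp(-cd^{1/11}))$. This is still negligible after taking a square root and multiplying by $e^{CL^2}$.

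For any fixed number of replicas, let $S=1+|g|+r^{-1}\sum_a(|z_a-g|+\nm{\theta^a-\bar m})$. Since $z_a-g=x\cdot(\theta^a-\bar m)$, Lemma~\ref{lem:crude} gives $\E[S^k\mid g]\le C_k(1+|g|)^k$. For any event $A$ determined by the data and the replicas, Cauchy--Schwarz given $g$ yields
\begin{equation}\label{eq:bad}
\E\bigl[S^k(1+B|g|)^{-2}\one_A\bigr]\le C_k\,w\Pr(A)^{1/2}.
\end{equation}
The exponential tails of $p$ and the bound $B|z_a-g|\le S$ also give
\begin{equation}\label{eq:tails}
p(z_a)\le\frac{C_kS^k}{(1+Bg_-)^k},\qquad1-p(z_a)\lesssim S^2W,\qquad p'(z_a)\lesssim\frac{\beta S^2}{(1+B|g|)^2}.
\end{equation}

\emph{Step 2: good tuples.}
Fix the data and a good tuple, and put $\xi_a=(z_a-\omega)/\sqrt v$. The vector $\Xi=(g,\xi_1,\xi_2,\dots)$ is centered Gaussian, with
\begin{equation}\label{eq:cov}
\Var g=1,\qquad\operatorname{Cov}(g,\xi_a)=\frac{\delta_a}{\sqrt{qv}},\qquad\Var\xi_a=1-\frac{2\delta_a}v,\qquad\operatorname{Cov}(\xi_a,\xi_b)=\frac{\delta_{ab}}v .
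\end{equation}
Regard $\delta=(\delta_a,\delta_{ab})$ as a free parameter, and write $\E_\delta$ for this Gaussian expectation. Fix a small $\lambda>0$, depending only on the number of replicas. Put $\nm G_*=\E_0[|G(\Xi)|e^{\lambda\nm\Xi^2}]$. For $\delta=O(\eta r^2)$, the covariance is $I+O(\eta)$. Differentiating the Gaussian density then shows that
\begin{equation}\label{eq:taylor}
\text{every derivative of order $j\ge0$ of $\delta\mapsto\E_\delta G$ is }O_j(r^{-2j}\nm G_*).
\end{equation}
No smoothness of $G$ is needed.

We also use a cancellation. Suppose $G$ is $\bar R_a-1$ times a function not involving $\xi_a$. If all entries of $\delta$ carrying the index $a$ vanish, then $\xi_a$ is an independent standard normal, so $\E_\delta G=0$. Thus every monomial in the Taylor expansion of $\E_\delta G$ at $0$ carries the index $a$.

Apply this to $G=\chi W\Psi\prod_{a\le2j}(\bar R_a-1)$. Every monomial carries all $2j$ indices, so its degree is at least $j$. By \eqref{eq:weighted}, $\nm G_*\lesssim\E[e^{\lambda g^2}W\Psi^{1-8j\lambda}]\lesssim w$. Hence $|\E_\delta G|\le C_jw\eta^j$ on good tuples. For bad tuples on $\mathcal G$, use $|G|\le e^{C_jL^2}(1+B|g|)^{-2}$ and \eqref{eq:bad}. Averaging gives
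\begin{equation}\label{eq:U}
\E[\one_{\mathcal G}\,\chi W\Psi U^{2j}]\le C_jw\eta^j\qquad\text{for every fixed }j.
\end{equation}

\emph{Step 3: truncation.}
Let $\mathcal T$ be the event that $(\theta^1,\dots,\theta^4)$ is good, and let $\mathcal H=\mathcal T\cap\{\chi=1,\ U\ge-1/2\}$. We show that $h^{-1}\E[|FX|\one_{\mathcal H^c}]$ is negligible.

Write the number $1$ in $X$ as $\av{R_5R_6R_7}$. Since $\log p$ is $\beta$-Lipschitz,
\[
|R_2R_3R_4-R_5R_6R_7|\le\beta rS\,(R_2R_3R_4+R_5R_6R_7).
\]
Also $p'(z_1)\lesssim\beta ZR_1S^2W$, $|z_2-Q_{12}z_1|\lesssim rS^2$ and $|F|\lesssim S^2$. Let $\nu$ be the measure with density $w^{-1}WZR_1(R_2R_3R_4+R_5R_6R_7)$ with respect to the law of the data, $x$ and seven replicas. As $\beta\le d^{11}B$,
\[
\E[|FX|\one_{\mathcal H^c}]\lesssim d^{22}h\int_{\mathcal H^c}S^7\,d\nu .
\]
All moments of $S$ under $\nu$ are bounded. Indeed, each summand of $S$ involves at most one replica $a$. Integrating out the others leaves weights $w^{-1}Wp(z_a)$ or $w^{-1}W\av{p(z_b)}$, to which \eqref{eq:tails} and \eqref{eq:bad} apply. So it suffices to show that $\nu(\mathcal H^c)$ is negligible. The marginal density of $\nu$ on the data and $x$ is $2w^{-1}WZ$. There are four cases.
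\begin{itemize}
\item $\nu(\mathcal G^c)$ is negligible by \eqref{eq:bad} and \eqref{eq:tails}.
\item $\nu(\chi=0)\le C_kL^{2-k}$ for every $k\ge2$, by the same bounds.
\item $\nu(\mathcal G,\chi=1,U<-1/2)\le C_j\eta^j$ for every $j$, by \eqref{eq:U} and $Z\le\Psi$.
\item On the rest of $\mathcal H^c$, the tuple is bad and $Z\ge e^{-CL^2}$. The density of $\nu$ is at most $w^{-1}e^{CL^2}(1+B|g|)^{-2}$, and \eqref{eq:bad} applies.
\end{itemize}

\emph{Step 4: replacing the denominator.}
Put $\Pi=\bar R_2\bar R_3\bar R_4$, and
\begin{gather*}
X_0=p'(z_1)(z_2-Q_{12}z_1)(\Pi-1),\qquad X_1=p'(z_1)(z_2-Q_{12}z_1)\Pi,\\
X_2=p'(z_1)(|z_2-z_1|+r^2|z_1|)(1+\Pi).
\end{gather*}
On $\mathcal T$ we have $|X_0|+|X_1|\lesssim X_2$. Since $R_2R_3R_4=\Pi(1+U)^{-3}$, it follows that on $\mathcal T$,
\begin{equation}\label{eq:denominator}
\bigl|X\one\{U\ge-1/2\}-X_0+3X_1U\bigr|\lesssim X_2U^2.
\end{equation}
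The terms $\chi X_1U$ and $\chi X_2U^2$ are the averages over replicas $5$ and $6$ of
\[
G_1=\chi X_1(\bar R_5-1),\qquad G_2=\chi X_2(\bar R_5-1)(\bar R_6-1).
\]
Treat $Q_{12}$ in these expressions as a fixed number. Under $\E_0$ the coordinates are independent, so \eqref{eq:weighted} gives
\begin{equation}\label{eq:norms}
\nm{X_0}_*+\nm{G_1}_*+\nm{G_2}_*\lesssim B\cdot r\cdot Br\cdot\E[e^{2\lambda g^2}\rho^{1/2}]\lesssim B^2r^2w=h .
\end{equation}
Here $B$ comes from $p'$, the factor $r$ from the term linear in $z_1,z_2$, and $Br$ from a factor $\bar R_a-1$.

By Step 2, on good tuples each $\E_\delta G_i$ is a linear combination of $\delta_5$ and the $\delta_{a5}$, plus $O(h\nm\delta^2/r^4)$. The coefficients are $O(h/r^2)$ and do not depend on $\theta^5$. The linear terms thus average to zero over $\theta^5$.

Tuples that satisfy $\mathcal T$ but become bad when replicas $5,6$ are added contribute $h$ times a negligible quantity. For the linear terms, use $\nm\delta\lesssim r^2S^2$ on $\mathcal G$. For $G_i$, use \eqref{eq:tails} and $|p(z_5)-\Psi|\lesssim BrS$ to get $|G_i|\le e^{CL^2}B^2r^2S^C(1+B|g|)^{-2}$, and then apply \eqref{eq:bad}. Since $\E\nm\delta^2\lesssim r^4V_n$, Step 3 and \eqref{eq:denominator} now give
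\[
\mathcal K(F)=2\E[\one_{\mathcal T}F\chi X_0]+O\bigl(h(fV_n+d^{-2})\bigr).
\]
The factor $\chi$ can be removed, because the computation in \eqref{eq:norms} gives $\nm{(1-\chi)X_0}_*\lesssim he^{-cL}$.

Define $\Phi(\delta)=2\E_\delta X_0$, now substituting $Q_{12}=q+\delta_1+\delta_2+\delta_{12}$. The function $X_0$ is affine in $Q_{12}$, and its slope has norm $O(h/r^2)$ as in \eqref{eq:norms}. By \eqref{eq:taylor}, on $\mathcal T$,
\[
\Phi(\delta)=\Phi(0)+\Lambda+O(h\nm\delta^2/r^4),
\]
where $\Lambda$ is linear in $\delta$ with coefficients $O(h/r^2)$. In the main term, replacing $\mathcal T$ by $\mathcal G$ again costs $h$ times a negligible quantity. It remains to compute $\Phi(0)$ and verify \eqref{eq:coef}.

\emph{Step 5: the coefficients.}
Under \eqref{eq:cov}, $z_1$ and $z_2$ have unit variance and covariance $Q_{12}$. Hence $\Phi(\delta)=2\E_\delta X_1$. At $\delta=0$ the $z_a$ are independent given $\omega$, and
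\[
\E_0[z_ap(z_a)\mid\omega]=\omega\Psi+v\Psi',\qquad\E_0[z_ap'(z_a)\mid\omega]=\omega\Psi'+v\Psi''.
\]
The functions $\omega\Psi'$ and $\Psi''$ are odd, so $\Phi(0)=2v\E[(\Psi')^2/\Psi]=K(q)$. The explicit dependence of $X_1$ on $Q_{12}$ contributes $-2\E[z_1p'(z_1)]=0$ to first derivatives. Symmetry gives $k_3=k_4$.

Differentiating a Gaussian expectation in $\delta_{ab}$ applies $\partial_a\partial_b$ to the integrand, where $\partial_a=\partial/\partial z_a$. Thus
\[
k_{12}-k_{13}-k_{24}+k_{34}=2\E_0[(\partial_1-\partial_4)(\partial_2-\partial_3)X_1].
\]
The part of $X_1$ containing $qz_1$ contributes zero, by symmetry in $2$ and $3$. Given $\omega$, the mean of $(\partial_1-\partial_4)[p'(z_1)p(z_4)]$ is $-\Psi^2\kappa$, and that of $(\partial_2-\partial_3)[z_2p(z_2)p(z_3)]$ is $\Psi^2(1-v\kappa)$. The display therefore equals $-2\E[\Psi\kappa(1-v\kappa)]$, which is $K'(q)$ by \eqref{eq:Kprime}.

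Finally, suppose only $\delta_2=t$ is nonzero. The $z_a$ remain independent given $\omega$, and $z_2$ has conditional mean $(1+t/q)\omega$ and variance $1-(q+t)^2/q$. Differentiation at $t=0$ thus applies $\mathcal A=(\omega/q)\partial_\omega-\partial_\omega^2$ to conditional means of functions of $z_2$. Hence
\begin{align*}
k_2&=2\E\frac{\Psi'\mathcal A(\omega\Psi+v\Psi')-q(\omega\Psi'+v\Psi'')\mathcal A\Psi}\Psi\\
&=-2J+2v\,\E[\ell\,\mathcal A(\Psi')]+2vq\,\E[(\mathcal A\Psi)^2/\Psi].
\end{align*}
Gaussian integration by parts gives $\E[G\,\mathcal AH]=\E[G'H']$. We also have $\Psi''=\Psi(\ell^2-\kappa)$ and $\mathcal A\Psi/\Psi=\omega\ell/q-\ell^2+\kappa$. With $Y=2\E[\Psi\kappa\ell^2]\ge0$, these identities yield
\begin{align*}
2\E[\ell\,\mathcal A(\Psi')]&=-2\E[\kappa\Psi'']=J'-Y,\\
2\E[(\mathcal A\Psi)^2/\Psi]&=2\E\bigl[\Psi'(\ell/q+2\ell\kappa+\kappa'-\omega\kappa/q)\bigr]=J/q+2Y-2\E[\kappa\Psi'']=J/q+J'+Y.
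\end{align*}
Substituting, $k_2=(1+q)K'(q)-v^2Y\le K'(q)$.
\end{proof}

\end{document}
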